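\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\phi_{\parallel}}
\newcommand{\pn}{\phi_{\nparallel}}
\newcommand{\mr}{\mathring}

\begin{document}

\title[Kuramoto--Sivashinsky with a shear on any torus]{Global existence for the Kuramoto--Sivashinsky equation with a background shear flow on an arbitrary torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K25, 35K58, 35B40, 76F25}
\keywords{Kuramoto--Sivashinsky, shear flow, enhanced dissipation, global existence, dimension reduction}

\begin{abstract}
We study the Kuramoto--Sivashinsky equation on a torus of any dimension and any periods, advected by a steady shear flow of large amplitude. For such flows, global existence with large data was known in dimensions two and three, and only when the linearized equation has no growing modes across the flow. We remove this restriction. If the shear profile has no plateau, all solutions starting in a given ball are global once the amplitude is large enough, and each converges exponentially to an exact solution of the one-dimensional equation. For profiles with critical points of finite order, the radius of the ball can be taken to be the power of the amplitude suggested by scaling. We also prove global existence and an eventual uniform bound for a class of non-mixing flows with curved streamlines.
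\end{abstract}

\maketitle

\section{Introduction and Main Result}

\subsection{The model and prior results}
The subject of this article is the large-time behavior of a flame front that is stirred by a strong shear flow and is unstable in every direction.

The Kuramoto--Sivashinsky equation (KSE) was derived as a model for such fronts \cite{Siv77} and for phase turbulence in chemical reactions \cite{KT76}. It reads
\begin{equation}\label{KSE}
\partial_t\phi+\Delta^2\phi+\Delta\phi+\tfrac12|\nabla\phi|^2=0 ,
\end{equation}
and we pose it on a torus $\T^d$ with periods $L_1,\dots,L_d$. A Fourier mode with wave vector $\xi$ grows under the linear part when $0<|\xi|<1$. Hence there are growing modes in the $j$-th direction exactly when $L_j>2\pi$. The equation has neither a maximum principle nor a known gradient structure.

In one dimension the derivative of $\phi$ solves a Burgers-type equation, and the nonlinearity drops out of its energy balance. All solutions are then global, and their derivatives enter a fixed ball. This was shown in \cite{NST85} for odd data and in \cite{Ily92,CEES93,Goo94} in general; see \cite{Otto09} for finer bounds. For long periods the dynamics inside this ball is observed to be chaotic. In two dimensions the cancellation is lost, and global existence for general data is an open problem (see \cite{AMM26} for a recent account). The known results concern thin domains \cite{ST92,Mol00,BKRZ14}, or small data on tori with at most one growing mode in each direction \cite{AM19,AM21}.

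When the front is carried by an incompressible flow $u$ of amplitude $A>0$, one obtains the advective KSE:
\begin{equation}\label{AKSE}
\partial_t\phi+A\,u\cdot\nabla\phi+\Delta^2\phi+\Delta\phi+\tfrac12|\nabla\phi|^2=0,\qquad \phi(0)=\phi_0 .
\end{equation}
Advection creates small scales and can thereby speed up dissipation \cite{CKRZ08}. Feng and Mazzucato \cite{FM22} used this effect to prove global existence for large data in two dimensions, for flows with a small dissipation time, such as strong mixing flows.

A shear flow is not of this kind, since it does not act on functions that are constant along its streamlines. These functions must be controlled separately, as was done for the Keller--Segel system in \cite{BH17}. Coti Zelati, Dolce, Feng and Mazzucato \cite{CDFM21} proved global existence for \eqref{AKSE} in two dimensions, for strong shears with finitely many critical points. They assume that there are no growing modes across the flow. Feng, Shi and Wang \cite{FSW22} treated planar helical flows in three dimensions under the same assumption. A related model with the unbounded Couette flow is studied in \cite{KW26}.

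The assumption on growing modes makes the part of the solution that the shear does not see linearly stable, and so it excludes the one-dimensional KSE dynamics altogether. It is described as a requirement for unidirectional flows in \cite[Section 1.1]{FFMX25}, and it is still present in the account of the literature in \cite{TM26}. To our knowledge, the case of growing modes across the flow has remained open.

We settle this case. The strategy comes from the work of Feng, Feng, Mazzucato and Xu \cite{FFMX25} on the sheared Cahn--Hilliard equation, where the streamwise average is also linearly unstable. They make bootstrap assumptions only on the streamwise-dependent part of the solution, which decays by enhanced dissipation. That part then enters the equation for the average as a force that is integrable in time. The free energy of the one-dimensional equation converts this into a uniform $H^1$ bound, which closes the bootstrap. The KSE has no free energy, but we show that Goodman's functional \cite{Goo94} can take its place, although it is not monotone. Dissipativity of the one-dimensional KSE has been used in a similar way on thin domains \cite{ST92,Mol00}.

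\subsection{Main result}
Let $d\ge2$. We write points of $\T^d$ as $(x,y)$, with $x\in\T^{d-1}$ and $y\in\T_L=\R/L\Z$, where $L=L_d$. A shear flow is a field $u=(v(y),0)$ with profile $v\in L^\infty(\T_L;\R^{d-1})$. All integrals are taken with respect to normalized measure. We write $\langle f\rangle$ for the mean of $f$ and set $\mr f=f-\langle f\rangle$. The mean of a solution drifts, but it does not affect the dynamics.

Let $\Gamma$ be the dual lattice of $\T^{d-1}$ and $\Gamma_*=\Gamma\setminus\{0\}$. We expand and split
\[
f=\sum_{k\in\Gamma}f_k(y)e^{ik\cdot x},\qquad f_\parallel=f_0,\qquad f_\nparallel=f-f_\parallel .
\]
The phase space $X$ has the norm
\[
\|f\|^2=\sum_{k\in\Gamma}\rho_k^2\|f_k\|_{L^2}^2,\qquad \rho_k=(1+|k|^2)^{s/2},
\]
in one of the following two cases:
\begin{center}
(I) $d\in\{2,3\}$ and $s=0$, so that $X=L^2$;\qquad (II) $d\ge2$ and $s>\frac{d-1}2$.
\end{center}
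On functions of $y$ alone, $\|\cdot\|$ is the $L^2$ norm. A solution on $[0,T]$ is a function $\phi\in C([0,T];X)$ with $\Delta\phi\in L^2(0,T;X)$ that satisfies \eqref{AKSE} in the sense of distributions.

We call $v$ \emph{admissible} if there is no $k\in\Gamma_*$ for which $k\cdot v$ is a.e.\ constant on some interval. For $d=2$ this says that $v$ has no plateau. We say that $v$ has \emph{type} $m$ if $v\in C^m$ and
\[
\sum_{j=1}^m|e\cdot v^{(j)}(y)|>0\qquad\text{for all $y$ and all unit vectors } e\in\R^{d-1}.
\]
Such a profile is admissible.

On the $k$-th mode, $\Delta^2+Au\cdot\nabla$ acts as
\[
H_k=\Delta_k^2+iA\,k\cdot v(y),\qquad \Delta_k=\partial_y^2-|k|^2 .
\]
This operator is m-accretive on $L^2(\T_L)$, with domain $H^4$. Set
\[
\lambda_k=\inf\{\|(H_k+i\tau)h\|:\ \tau\in\R,\ h\in H^4,\ \|h\|=1\}.
\]
Wei's form of the Gearhart--Pr\"uss theorem \cite[Theorem 1.3]{Wei21}, which holds for every m-accretive operator on a Hilbert space, states that
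\begin{equation}\label{Wei}
\|e^{-tH_k}\|_{L^2\to L^2}\le e^{\pi/2-\lambda_kt},\qquad t\ge0 .
\end{equation}
We measure the effect of the shear by
\[
\Lambda=\inf_{k\in\Gamma_*}\lambda_k,\qquad
\sigma=\begin{cases}\sum_{k\in\Gamma_*}\lambda_k^{-3/4}&\text{in case (I)},\\ \Lambda^{-3/4}&\text{in case (II)}.\end{cases}
\]
Unless stated otherwise, $c$ and $C$ are positive constants that depend only on the torus and on $s$. A subscript indicates further dependence.

\begin{thm}\label{thm:main}
Let the periods be arbitrary, let $v$ be admissible, and let $R\ge1$. Then $\Lambda\to\infty$ and $\sigma\to0$ as $A\to\infty$. There is $\delta>0$, depending only on the torus and on $s$, such that if
\begin{equation}\label{small}
R^2\sigma\le\delta
\end{equation}
and $\|\mr\phi_0\|\le R$, then \eqref{AKSE} has a unique global solution. It has the following properties.
\begin{enumerate}[label=(\roman*)]
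\item $\|\pn(t)\|\le Ce^{-c\Lambda t}\|\pn(0)\|$ for all $t\ge0$.
\item $\limsup_{t\to\infty}\|\mr\phi(t)\|\le C$.
\item There are $T>0$ and a solution $\Phi(t,y)$ of the one-dimensional equation \eqref{KSE} on $[T,\infty)\times\T_L$ such that
\[
\|\phi(t)-\Phi(t)\|\le C_\phi\,e^{-c\Lambda t},\qquad t\ge T .
\]
\end{enumerate}
If $v$ has type $m$, then $\Lambda\ge c_vA^{4/(m+4)}$ for large $A$. In case \textup{(I)}, condition \eqref{small} then holds whenever
\begin{equation}\label{radius}
R\le c_v\,A^{\frac{4-d}{2(m+3)}} .
\end{equation}
\end{thm}

Global existence does not require straight streamlines.

\begin{thm}\label{thm:curved}
Let $d\in\{2,3\}$, let the periods be arbitrary, and let $u$ be a smooth divergence-free field on $\T^d$. Suppose that there is a smooth map $\theta:\T^d\to\R/\Z$ without critical points such that $u\cdot\nabla\theta=0$, and that every eigenfunction of $u\cdot\nabla$ in $H^2(\T^d;\mathbb C)$ is a function of $\theta$. Then there is $R_*>0$ with the following property. For every $R\ge1$ there is $A_0$ such that, if $A\ge A_0$ and $\|\mr\phi_0\|_{L^2}\le R$, the solution of \eqref{AKSE} is global and
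\[
\limsup_{t\to\infty}\|\mr\phi(t)\|_{L^2}\le R_* .
\]
\end{thm}

\begin{rem}\label{rem:main}
We comment on the hypotheses and on the scope of these results.
\begin{enumerate}[label=(\alph*)]
\item Every solution of the one-dimensional KSE solves \eqref{AKSE} for every shear. When $L>2\pi$, one therefore cannot expect $\mr\phi$ to decay. Part (iii) says that the front forms ridges along the flow, and that their cross-section follows an exact orbit of the one-dimensional equation.

\item Take $L=2\pi\ell$ with $\ell>0$ arbitrary. The Kolmogorov profile $v=\sin(y/\ell)$ and the helical profile $v=(\cos(y/\ell),\sin(y/\ell))$ have type $2$. Theorem \ref{thm:main} applies to $L^2$ data of size $c_vA^{1/5}$ in the first case and $c_vA^{1/10}$ in the second. The profile with components $\cos(jy/\ell)$, $1\le j\le d-1$, is admissible in every dimension.

\item Admissibility is necessary for $\Lambda\to\infty$, as one sees from a test function supported on a plateau of $k\cdot v$. The following scaling argument, which we do not claim as a theorem, suggests that \eqref{radius} is the limit of perturbative methods. On a bump of width $\kappa^{-1}$, dissipation and nonlinearity balance when the $L^2$ norm is $\kappa^{(4-d)/2}$. Near a critical point of order $m$, the shear is negligible for this bump once $\kappa\gg A^{1/(m+3)}$. Larger data thus lead back to the open problem for $A=0$, about which we prove nothing.

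\item The hypotheses of Theorem \ref{thm:curved} hold for smooth admissible shears. Indeed, the modes $h_k$ of an $H^2$ eigenfunction are continuous and supported in a level set of $k\cdot v$. The hypotheses are also invariant under smooth volume-preserving changes of variables. They therefore hold for the meandering jets $u=v(y-a(x))\,(1,a'(x))$ in two dimensions, with $a$ any smooth periodic function and $v$ smooth and admissible. Cellular flows are not covered.
\end{enumerate}
\end{rem}

Section \ref{sec:prelim} contains the local theory, the linear estimates and the bootstrap assumptions. In Section \ref{sec:avg} we bound the streamwise average under these assumptions, and in Section \ref{sec:boot} we close the bootstrap. The limiting one-dimensional solution is constructed in Section \ref{sec:track}. Theorem \ref{thm:curved} is proved in Section \ref{sec:curved}.

\section{Preliminary}\label{sec:prelim}

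For $\mu\ge1$ and $h\in H^2(\T_L)$, let
\[
|h|_{k,\mu}^2=\|\Delta_kh\|^2+\mu\|h\|^2 ,
\]
and denote the dual norm by $|\cdot|^*_{k,\mu}$. We have $\|h''\|\le\|\Delta_kh\|$. Moreover, for $j=0,1$, the sum of $\xi^{2j}/(\xi^4+\mu)$ over $\xi\in\frac{2\pi}{L}\Z$ is at most $C\mu^{(2j-3)/4}$. The Cauchy--Schwarz inequality on the Fourier side gives
\begin{equation}\label{interp}
\begin{gathered}
\|h'\|\le\mu^{-1/4}|h|_{k,\mu},\qquad \|h\|_{L^\infty}\le C\mu^{-3/8}|h|_{k,\mu},\\
\|h'\|_{L^\infty}\le C\mu^{-1/8}|h|_{k,\mu}.
\end{gathered}
\end{equation}
Given weights $\mu=(\mu_k)$ with $\mu_k\ge1$, indexed by $\Gamma$ or by $\Gamma_*$, we put
\[
\|f\|_\mu^2=\sum_k\rho_k^2|f_k|_{k,\mu_k}^2,\qquad \|g\|_{\mu,*}^2=\sum_k\rho_k^2\big(|g_k|^*_{k,\mu_k}\big)^2 .
\]
We let $\sigma(\mu)=\sum_k\mu_k^{-3/4}$ in case (I) and $\sigma(\mu)=\sup_k\mu_k^{-3/4}$ in case (II). Thus $\sigma=\sigma(\lambda)$. We often use that $\|\nabla f\|^2\le\|f\|\|\Delta f\|$.

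\begin{lem}\label{lem:prod}
We have $\|\nabla f\cdot\nabla g\|_{\mu,*}\le C\sigma(\mu)^{1/2}\|\nabla f\|\|\nabla g\|$.
\end{lem}

\begin{proof}
Let $p_k=\|(\nabla f\cdot\nabla g)_k\|_{L^1}$. By the $L^\infty$ bound in \eqref{interp} and duality,
\[
\|\nabla f\cdot\nabla g\|_{\mu,*}^2\le C\sum_k\mu_k^{-3/4}\rho_k^2p_k^2,\qquad p_k\le\sum_j\|(\nabla f)_j\|\,\|(\nabla g)_{k-j}\| .
\]
In case (I), $\sup_kp_k\le\|\nabla f\|\|\nabla g\|$. In case (II), the weighted $\ell^2$ space is a convolution algebra, so that $\sum\rho_k^2p_k^2\le C\|\nabla f\|^2\|\nabla g\|^2$.
\end{proof}

The local theory is standard. We include it because the existence time must not depend on $A$. Let
\[
Y_T(f)^2=\sup_{[0,T]}\|f\|^2+\int_0^T\|\Delta f\|^2\,dt .
\]

\begin{lem}\label{lem:local}
Let $u$ be bounded and divergence free, and a shear in case \textup{(II)}. There are $C_0\ge1$ and times $T_K\in(0,1]$, non-increasing in $K$ and independent of $u$ and $A$, with the following property. If $\|\mr\phi_0\|\le K$, then \eqref{AKSE} has a unique solution on $[0,T_K]$, and $Y_{T_K}(\phi-\langle\phi_0\rangle)\le C_0K$. In particular, a solution continues as long as $\|\mr\phi\|$ stays bounded.
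\end{lem}

\begin{proof}
We may assume that $\langle\phi_0\rangle=0$. For $T\le1$ take $\mu_k=|k|^4+T^{-1}$, $k\in\Gamma$. Then $\|f\|_\mu^2\le2\|\Delta f\|^2+T^{-1}\|f\|^2$, and $\sigma(\mu)\to0$ as $T\to0$. Since $u\cdot\nabla$ is skew-symmetric in $X$, the solution of $\partial_tf+Au\cdot\nabla f+\Delta^2f=g$ satisfies
\[
\frac{d}{dt}\|f\|^2+\|\Delta f\|^2\le\frac1{2T}\|f\|^2+2\|g\|_{\mu,*}^2 .
\]
Hence $Y_T(f)^2\le C\|f(0)\|^2+C\int_0^T\|g\|_{\mu,*}^2$. We have $\|\Delta f\|_{\mu,*}\le\|f\|$, and Lemma \ref{lem:prod} gives
\[
\int_0^T\|\nabla f\cdot\nabla g\|_{\mu,*}^2\,dt\le C\sigma(\mu)\,Y_T(f)^2\,Y_T(g)^2 .
\]
The contraction principle now applies once $T+K^2\sigma(\mu)$ is small. The same bounds on short intervals give uniqueness.
\end{proof}

From here until Section \ref{sec:curved}, $u$ is an admissible shear. The next lemma quantifies enhanced dissipation. Resolvent arguments of this kind are well known (see \cite{CKRZ08,Wei21,CDFM21,CZG23}). We give a proof because the dependence on $k$ matters for \eqref{radius}.

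\begin{lem}\label{lem:rates}
As $A\to\infty$, we have $\Lambda\to\infty$ and $\sigma\to0$. If $v$ has type $m$ and $A$ is large, then
\begin{equation}\label{rate}
\lambda_k\ge c_v(A|k|)^{4/(m+4)},\qquad k\in\Gamma_*,
\end{equation}
and in case \textup{(I)} $\sigma\le C_vA^{-(4-d)/(m+3)}$.
\end{lem}

\begin{proof}
Let $\|h\|=1$ and $g=(H_k+i\tau)h$. The real part of $\langle g,h\rangle$ gives
\begin{equation}\label{real}
\|\Delta_kh\|^2\le\|g\| .
\end{equation}
In particular $\lambda_k\ge|k|^4$. By dominated convergence, the first assertion follows if $\lambda_k\to\infty$ for each fixed $k\in\Gamma_*$.

Suppose instead that $A_n\to\infty$ and that the corresponding $g_n$ are bounded. By \eqref{real}, a subsequence of $h_n$ converges uniformly to a continuous function $h\neq0$. The imaginary part of $\langle g_n,h_n\rangle$ shows that $\tau_n/A_n$ is bounded, so we may assume that it has a limit $\tau_*$. Dividing the equation by $A_n$ and passing to the limit in $H^{-2}$, we find $(k\cdot v+\tau_*)h=0$. This contradicts admissibility.

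Now let $v$ have type $m$. Put $B=A|k|$, $\varepsilon=B^{-1/(m+4)}$ and $V=(k\cdot v)/|k|+\tau/B$, so that $g=\Delta_k^2h+iBVh$. For the rest of this proof, constants may depend on $v$. By Taylor's formula, uniformly in $y_0$, $k$ and $\tau$,
\[
\varepsilon^{-m}V(y_0+\varepsilon z)=P(z)+o(1)\qquad\text{for }0\le z\le1,\text{ as }\varepsilon\to0 .
\]
Here $P$ is a polynomial of degree at most $m$, and by the type condition its largest coefficient has modulus at least $c$. All norms on such polynomials are equivalent, so $|P|\ge c$ on a subinterval of $[0,\frac12]$ of length $c$.

Divide $\T_L$ into equal intervals of length between $\varepsilon/2$ and $\varepsilon$. For large $A$, each contains a subinterval of length $c\varepsilon$ on which $|V|\ge c\varepsilon^m$. Let $E$ be the union of the middle halves of these subintervals. Adding up cutoff functions with the sign of $V$, we obtain a real function $\chi$ with
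\[
|\chi^{(j)}|\le C\varepsilon^{-j}\ \ (j\le2),\qquad \chi V\ge0\ \text{ on }\T_L,\qquad \chi V\ge c\varepsilon^m\ \text{ on }E .
\]
By \eqref{real}, $\|h'\|\le\|g\|^{1/4}$. The imaginary part of $\langle g,\chi h\rangle$ therefore gives
\begin{align*}
B\int\chi V|h|^2&\le C\|g\|+\|\Delta_kh\|\,\|2\chi'h'+\chi''h\|\\
&\le C\big(\|g\|+\varepsilon^{-1}\|g\|^{3/4}+\varepsilon^{-2}\|g\|^{1/2}\big).
\end{align*}
Set $q=\varepsilon^4\|g\|$ and note that $B\varepsilon^m=\varepsilon^{-4}$. Poincar\'e's inequality on each interval of the partition yields
\[
1\le C\int_E|h|^2+C\varepsilon^2\|h'\|^2\le C(q+q^{3/4}+q^{1/2}).
\]
Thus $q\ge c$, which is \eqref{rate}.

Finally, let $\kappa=A^{1/(m+3)}$. Then \eqref{rate} reads $\lambda_k\ge c\kappa^4(|k|/\kappa)^{4/(m+4)}$, so in case (I)
\[
\sigma\le C\kappa^{-3}\sum_{0<|k|\le\kappa}(|k|/\kappa)^{-3/(m+4)}+\sum_{|k|>\kappa}|k|^{-3}\le C\kappa^{d-4}.\qedhere
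\]
\end{proof}

Lemma \ref{lem:rates} proves the statements in Theorem \ref{thm:main} about $\Lambda$, $\sigma$ and \eqref{radius}. We now assume \eqref{small}, and we decrease $\delta\in(0,1)$ finitely many times as we go. Since $\Lambda^{-3/4}\le\sigma$ and $R\ge1$,
\begin{equation}\label{Rsize}
R^2\le\delta\Lambda^{3/4},\qquad \Lambda\ge\delta^{-4/3}.
\end{equation}
In particular, the $\lambda_k$ may be used as weights. We next convert \eqref{Wei} into a space-time estimate. As in \cite{FFMX25}, we split the solution so that the forcing is handled by an energy estimate.

\begin{lem}\label{lem:linear}
There is an absolute constant $C_1\ge1$ such that, if $f_\parallel=0$ and $\partial_tf+Au\cdot\nabla f+\Delta^2f=g$ on $[t',t]$, then
\[
\sup_{[t',t]}\|f\|^2+\int_{t'}^t\|f\|_\lambda^2\le C_1\Big(\|f(t')\|^2+\int_{t'}^t\|g\|_{\lambda,*}^2\Big).
\]
\end{lem}

\begin{proof}
Fix $k\in\Gamma_*$ and write $f_k=h_1+h_2$, where
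\begin{align*}
\partial_th_1+(H_k+\lambda_k)h_1&=g_k, & h_1(t')&=f_k(t'),\\
\partial_th_2+H_kh_2&=\lambda_kh_1, & h_2(t')&=0 .
\end{align*}
The energy estimate for $h_1$ is
\[
\frac d{dt}\|h_1\|^2+|h_1|_{k,\lambda_k}^2\le\big(|g_k|_{k,\lambda_k}^*\big)^2 .
\]
By Duhamel's formula, \eqref{Wei} and Young's convolution inequality, $\int\|h_2\|^2\le e^\pi\int\|h_1\|^2$. Also,
\[
\frac d{dt}\|h_2\|^2+2\|\Delta_kh_2\|^2\le2\lambda_k\|h_1\|\|h_2\| .
\]
Hence $\sup\|h_2\|^2+\int|h_2|_{k,\lambda_k}^2$ is at most an absolute constant times $\lambda_k\int\|h_1\|^2$, which the first estimate controls. Multiply by $\rho_k^2$ and sum over $k$.
\end{proof}

Let $\phi$ be the maximal solution with $\|\mr\phi_0\|\le R$, and set
\[
f=\pn,\qquad w=\pp-\langle\phi\rangle,\qquad \psi=\partial_y\pp,\qquad F=\tfrac12\big(|\nabla f|^2\big)_\parallel .
\]
Projecting \eqref{AKSE}, we obtain the coupled system
\begin{align}
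\partial_t\pp+\partial_y^4\pp+\partial_y^2\pp+\tfrac12\psi^2&=-F,\label{eqpar}\\
\partial_tf+Au\cdot\nabla f+\Delta^2f&=-\Delta f-\psi\,\partial_yf-\tfrac12\big(|\nabla f|^2\big)_\nparallel .\label{eqperp}
\end{align}
Let $t_0$ be smaller than the maximal existence time. Our \emph{bootstrap assumptions} are
\begin{enumerate}[label={\bf (H\arabic*)}]
\item $\|f(t)\|^2\le4C_1R^2$ for $0\le t\le t_0$;
\item $\int_0^{t_0}\|f\|_\lambda^2\,dt\le4C_1R^2$.
\end{enumerate}
They hold for small $t_0$ by continuity. We have
\begin{equation}\label{Fpoint}
\|F\|_{L^1}\le\|f\|\|\Delta f\|\le\min\big\{\|f\|\|f\|_\lambda,\ \Lambda^{-1/2}\|f\|_\lambda^2\big\},
\end{equation}
so (H1) and (H2) imply
\begin{equation}\label{Fint}
\int_0^{t_0}\|F\|_{L^1}^2\,dt\le CR^4,\qquad\int_0^{t_0}\|F\|_{L^1}\,dt\le C\Lambda^{-1/2}R^2 .
\end{equation}
These two bounds are all that the next section uses about $f$.

\section{Uniform bounds for $\|\partial_y\pp\|_{L^2}$}\label{sec:avg}

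The initial average is only in $L^2$. We first follow it for a time $1/\Lambda$, during which it gains regularity.

\begin{lem}\label{lem:layer}
Assume \textup{(H1)--(H2)}. For $t\le\min\{t_0,1/\Lambda\}$,
\[
\|w(t)\|^2+\int_0^t\|w''\|^2\le CR^2 .
\]
\end{lem}

\begin{proof}
Let $N^2=\|w''\|^2+\Lambda\|w\|^2$. Pair \eqref{eqpar} with $w$, which has mean zero, and use \eqref{interp}:
\begin{align*}
\frac12\frac d{dt}\|w\|^2+\|w''\|^2&\le\|w'\|^2+\|w\|_{L^\infty}\big(\tfrac12\|w\|\|w''\|+\|F\|_{L^1}\big)\\
&\le\big(\Lambda^{-1/2}+C\Lambda^{-3/8}\|w\|\big)N^2+C\Lambda^{-3/8}N\|F\|_{L^1}.
\end{align*}
By \eqref{Rsize}, the inequality $\|w\|^2<\delta^{1/2}\Lambda^{3/4}$ holds at $t=0$. As long as it holds, and if $\delta$ is small,
\[
\frac d{dt}\|w\|^2+\|w''\|^2\le\Lambda\|w\|^2+C\Lambda^{-3/4}\|F\|_{L^1}^2 .
\]
For $t\le1/\Lambda$, Gr\"onwall's inequality, \eqref{Fint} and \eqref{Rsize} give
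\[
\|w(t)\|^2+\int_0^t\|w''\|^2\le C(R^2+\Lambda^{-3/4}R^4)\le CR^2\le C\delta\Lambda^{3/4}.
\]
For small $\delta$ the last bound is below $\frac12\delta^{1/2}\Lambda^{3/4}$, so the inequality we assumed persists.
\end{proof}

For later times we use the argument of Goodman \cite{Goo94}, which builds on \cite{NST85}. We add a forcing term, and we allow variable coefficients for use in Section \ref{sec:curved}. Let
\[
\mathcal M\psi=\partial_y\sum_{j=0}^3\beta_j(y)\,\partial_y^j\psi ,
\]
where the $\beta_j$ are smooth and periodic and $\beta_3\ge1$. In the next lemma, constants also depend on $\mathcal M$.

\begin{lem}\label{lem:good}
There is a smooth function $U$ on $\T_L$ with the following property. Let $F\in L^2_tL^1_y$, and let $\psi\in C_tL^2\cap L^2_tH^2$ have mean zero and solve
\begin{equation}\label{burg}
\partial_t\psi+\mathcal M\psi+\psi\,\partial_y\psi=-\partial_yF .
\end{equation}
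Then $J(t)=\min_b\|\psi(t)-U(\cdot-b)\|^2$ is absolutely continuous, and for a.e.\ $t$
\begin{equation}\label{Jineq}
\frac{dJ}{dt}+J+\|\psi''\|^2\le C+C\|F\|_{L^1}\big(1+\|\psi'\|_{L^\infty}\big).
\end{equation}
\end{lem}

\begin{proof}
Integration by parts and interpolation give
\[
\langle\mathcal M\psi,\psi\rangle\ge\tfrac34\|\psi''\|^2-C_2\|\psi\|^2 .
\]
Let $\gamma=2C_2+4$. Let $\omega\ge0$ be smooth, with mean one and support in $(-\eta,\eta)$, where $\eta$ is fixed below. Take $U$ periodic with $U'=\gamma(1-\omega)$. We write $U_b$ and $\omega_b$ for the translates by $b$.

Since $\partial_t\psi\in L^2_tH^{-2}$, the function $\|\psi\|^2$ is absolutely continuous, and so are the functions $\langle\psi,U_b\rangle$, uniformly in $b$. Hence $J$ is absolutely continuous. Fix a time at which $J$, $\|\psi\|^2$ and $\psi$ (as a map into $H^{-2}$) are differentiable, $\psi\in H^2$, and the equation and the energy identity hold. Almost every time has these properties. Let $b$ be a minimizer at this time. The function $t\mapsto\|\psi(t)-U_b\|^2$ touches $J$ from above, so the two have the same derivative:
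\begin{equation}\label{Jder}
\frac12\frac{dJ}{dt}=-\langle\mathcal M\psi,\psi\rangle+\langle\mathcal M\psi,U_b\rangle-\frac12\langle U_b',\psi^2\rangle+\langle F,\psi'-U_b'\rangle .
\end{equation}
Minimality in $b$ gives $\langle\psi,U_b'\rangle=0$. As $\psi$ has mean zero, this says that $\langle\psi,\omega_b\rangle=0$. Thus $\psi$ vanishes somewhere in $[b-\eta,b+\eta]$, and
\[
\langle\omega_b,\psi^2\rangle\le4\eta^2\|\psi'\|_{L^\infty}^2\le C_3\eta^2\|\psi''\|^2 ,
\]
with $C_3$ depending only on $L$. Fix $\eta$ so that $\gamma C_3\eta^2\le\frac12$. Then
\[
-\tfrac12\langle U_b',\psi^2\rangle\le-(C_2+2)\|\psi\|^2+\tfrac14\|\psi''\|^2 .
\]
Now that $U$ is fixed, $|\langle\mathcal M\psi,U_b\rangle|\le C\|\psi\|\le\|\psi\|^2+C$. Inserting these bounds into \eqref{Jder} gives
\[
\frac{dJ}{dt}+\|\psi''\|^2+2\|\psi\|^2\le C+C\|F\|_{L^1}(1+\|\psi'\|_{L^\infty}).
\]
Since $J\le2\|\psi\|^2+C$, this proves \eqref{Jineq}.
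\end{proof}

\begin{lem}\label{lem:psi}
Assume \textup{(H1)--(H2)} and $t_0\ge1/\Lambda$. Then
\[
\|\psi(t)\|^2\le C\Lambda^{1/2}R^2\qquad\text{for }1/\Lambda\le t\le t_0 .
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:layer} there is $t_1\in(0,1/\Lambda)$ with $\|w''(t_1)\|^2\le C\Lambda R^2$. Hence
\[
\|\psi(t_1)\|^2\le\|w(t_1)\|\|w''(t_1)\|\le C\Lambda^{1/2}R^2 .
\]
Both $\psi^2$ and $F$ lie in $L^2_tL^1\subset L^2_tH^{-1}$. Linear parabolic theory applied to \eqref{eqpar} shows that $\psi\in C_tL^2\cap L^2_tH^2$ on $[t_1,t_0]$. There $\psi$ solves \eqref{burg} with $\mathcal M=\partial_y^4+\partial_y^2$.

By \eqref{interp}, $\|\psi'\|_{L^\infty}\le C\Lambda^{-1/8}\|\psi''\|+C\Lambda^{3/8}\|\psi\|$. Young's inequality turns \eqref{Jineq} into
\begin{equation}\label{J2}
\frac{dJ}{dt}+J\le C+C\Lambda^{-1/4}\|F\|_{L^1}^2+C\Lambda^{3/8}\|F\|_{L^1}(1+\|\psi\|).
\end{equation}
Let $S=1+\sup_{[t_1,t_0]}\|\psi\|$, so that $S^2\le C(1+\sup J)$. Integrating \eqref{J2} and using \eqref{Fint}, we get
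\[
S^2\le C\big(\Lambda^{1/2}R^2+\Lambda^{-1/4}R^4+\Lambda^{-1/8}R^2S\big).
\]
Therefore $S^2\le C(\Lambda^{1/2}R^2+\Lambda^{-1/4}R^4)$, and \eqref{Rsize} finishes the proof.
\end{proof}

Lemmas \ref{lem:layer} and \ref{lem:psi}, together with \eqref{Rsize}, show that on $[0,t_0]$
\begin{equation}\label{Z}
Z(t):=\min\big\{\Lambda^{-3/8}\|w(t)\|,\ \Lambda^{-5/8}\|\psi(t)\|\big\}\le C\Lambda^{-3/8}R\le C\delta^{1/2}.
\end{equation}

\begin{rem}
The functional $J$ need not decrease, and $\psi$ need not decay. What matters is that the bound \eqref{Z} does not depend on $t_0$ and is small on the scale set by the enhanced dissipation rate.
\end{rem}

\section{Bootstrap estimates}\label{sec:boot}

We now show that (H1)--(H2) imply the \emph{bootstrap estimates}
\begin{enumerate}[label={\bf (B\arabic*)}]
\item $\|f(t)\|^2\le2C_1R^2$ for $0\le t\le t_0$;
\item $\int_0^{t_0}\|f\|_\lambda^2\,dt\le2C_1R^2$.
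\end{enumerate}

\begin{lem}\label{lem:B}
Assume \textup{(H1)--(H2)}. If $\delta$ is small, then for $0\le t'\le t\le t_0$,
\begin{equation}\label{closed}
\sup_{[t',t]}\|f\|^2+\int_{t'}^t\|f\|_\lambda^2\le2C_1\|f(t')\|^2 .
\end{equation}
Taking $t'=0$ gives \textup{(B1)} and \textup{(B2)}.
\end{lem}

\begin{proof}
We estimate the three terms on the right of \eqref{eqperp}. First,
\[
\|\Delta f\|_{\lambda,*}\le\|f\|\le\Lambda^{-1/2}\|f\|_\lambda\le\delta^{1/2}\|f\|_\lambda .
\]
Next, by Lemma \ref{lem:prod}, (H1) and \eqref{small},
\[
\big\|(|\nabla f|^2)_\nparallel\big\|_{\lambda,*}\le C\sigma^{1/2}\|f\|\|\Delta f\|\le C\delta^{1/2}\|f\|_\lambda .
\]
For the coupling term, fix $k\in\Gamma_*$ and $h\in H^2(\T_L)$, and abbreviate $|\cdot|_{k,\lambda_k}$ to $|\cdot|_k$. By \eqref{interp},
\[
|\langle\psi f_k',h\rangle|\le\|\psi\|\|f_k'\|\|h\|_{L^\infty}\le C\Lambda^{-5/8}\|\psi\|\,|f_k|_k|h|_k .
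\]
Alternatively, we write $\psi=w'$ and integrate by parts:
\[
|\langle\psi f_k',h\rangle|\le\|w\|\big(\|f_k''\|\|h\|_{L^\infty}+\|f_k'\|\|h'\|_{L^\infty}\big)\le C\Lambda^{-3/8}\|w\|\,|f_k|_k|h|_k .
\]
By \eqref{Z}, it follows that $\|\psi\,\partial_yf\|_{\lambda,*}\le CZ\|f\|_\lambda\le C\delta^{1/2}\|f\|_\lambda$.

Lemma \ref{lem:linear} now bounds the left side of \eqref{closed} by
\[
C_1\|f(t')\|^2+C\delta\int_{t'}^t\|f\|_\lambda^2 .
\]
The integral is finite by (H2), and we absorb it when $C\delta\le\frac12$.
\end{proof}

\begin{proof}[Proof of global existence and of parts \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:main}]
By Lemma \ref{lem:B} and continuity, (H1)--(H2) hold for every $t_0$ below the maximal existence time. Lemmas \ref{lem:layer} and \ref{lem:psi} and Poincar\'e's inequality then give
\[
\|\mr\phi\|^2=\|w\|^2+\|f\|^2\le C\Lambda^{1/2}R^2
\]
on the whole interval of existence. The solution is therefore global by Lemma \ref{lem:local}.

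Applying \eqref{closed} twice, we find
\[
\Lambda(t-t')\|f(t)\|^2\le2C_1\Lambda\int_{t'}^t\|f\|^2\le4C_1^2\|f(t')\|^2 .
\]
Set $c_1=(2eC_1)^{-2}$. Then $\|f\|$ drops by a factor $e$ over every interval of length $(c_1\Lambda)^{-1}$. Together with \eqref{closed}, this gives
\[
\|f(t)\|\le Ce^{-c_1\Lambda t}\|f(0)\| ,
\]
which is (i). By \eqref{Fpoint} and \eqref{closed}, we also obtain
\begin{equation}\label{Ftail}
\int_t^\infty\|F\|_{L^1}^2\le CR^4e^{-4c_1\Lambda t},\qquad\int_t^\infty\|F\|_{L^1}\le CR^2e^{-2c_1\Lambda t}.
\end{equation}
Since $\|\psi\|$ is bounded on $[1/\Lambda,\infty)$, the right side of \eqref{J2} is the constant $C$ plus an integrable function of time. Hence $\limsup J\le C$, and
\begin{equation}\label{absorb}
\limsup_{t\to\infty}\|\psi(t)\|<C_4
\end{equation}
for a constant $C_4$ that depends only on $L$. This bound and (i) imply (ii).
\end{proof}

\section{Convergence to a one-dimensional solution}\label{sec:track}

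The force in \eqref{eqpar} decays exponentially. This alone does not make $\pp$ follow a single unforced orbit, because nearby orbits may separate exponentially. We use the Lyapunov--Perron construction behind exponential tracking for inertial manifolds (see \cite{FST89}). It applies because the force decays at a rate that reaches a large gap in the spectrum.

\begin{proof}[Proof of part \textup{(iii)} of Theorem \ref{thm:main}]
The eigenvalues of $\partial_y^4+\partial_y^2$ are $\ell(\xi)=\xi^4-\xi^2$, with $\xi\in\frac{2\pi}L\Z$. The gaps between eigenvalues of size $\Lambda$ are comparable to $\Lambda^{3/4}$. For small $\delta$, we can thus choose $\alpha\in[c_1\Lambda/2,c_1\Lambda]$ to be the midpoint of a gap. Then $|\ell(\xi)-\alpha|\ge c\alpha^{3/4}$ for all $\xi$, and $\ell(\xi)-\alpha\ge\xi^4/2$ for $|\xi|>2\alpha^{1/4}$. Consequently,
\[
\Sigma_1:=\sum_\xi\frac{\xi^2}{|\ell(\xi)-\alpha|}<\infty,\qquad\Sigma_2:=\sum_\xi\frac{\xi^2}{|\ell(\xi)-\alpha|^2}\le C\Lambda^{-3/4}.
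\]
For a function $G$ on $[T,\infty)\times\T_L$, define $\mathcal KG$ by
\[
\widehat{\mathcal KG}(t,\xi)=\begin{cases}\displaystyle i\xi\int_T^te^{-\ell(\xi)(t-t')}\widehat G(t',\xi)\,dt'&\text{if }\ell(\xi)>\alpha,\\[3mm]
\displaystyle-i\xi\int_t^\infty e^{-\ell(\xi)(t-t')}\widehat G(t',\xi)\,dt'&\text{if }\ell(\xi)<\alpha .\end{cases}
\]
Then $(\partial_t+\partial_y^4+\partial_y^2)\mathcal KG=\partial_yG$, and $\mathcal KG$ has mean zero. Let
\[
[\zeta]=\sup_{t\ge T}e^{\alpha(t-T)}\|\zeta(t)\| .
\]
Since $|\widehat G|\le\|G\|_{L^1}$, estimating each mode separately gives the two bounds
\begin{align}
[\mathcal KG]&\le\Sigma_2^{1/2}\sup_{t\ge T}e^{\alpha(t-T)}\|G(t)\|_{L^1},\label{K1}\\
[\mathcal KG]&\le\Sigma_1^{1/2}\Big(\int_T^\infty e^{2\alpha(t-T)}\|G\|_{L^1}^2\,dt\Big)^{1/2}.\label{K2}
\end{align}
In either case $\mathcal KG$ is continuous in time with values in $L^2$, by dominated convergence.

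By \eqref{absorb}, \eqref{Ftail} and \eqref{K2}, we can fix $T$ so large that $\|\psi\|\le C_4$ on $[T,\infty)$ and $[\mathcal KF]\le\frac12$. Consider the map
\[
\zeta\mapsto\mathcal K\big(F-\psi\zeta-\tfrac12\zeta^2\big)
\]
on the set of real $\zeta\in C([T,\infty);L^2)$ with $[\zeta]\le1$. By \eqref{K1}, its Lipschitz constant is at most $\Sigma_2^{1/2}(C_4+1)$, which is at most $\frac12$ for small $\delta$. The map therefore sends this set to itself and has a fixed point $\zeta$. The function $\Psi=\psi+\zeta$ has mean zero and solves
\[
\partial_t\Psi+\partial_y^4\Psi+\partial_y^2\Psi+\Psi\,\partial_y\Psi=0 .
\]
Let $\Phi$ satisfy $\partial_y\Phi=\Psi$ and $\frac d{dt}\langle\Phi\rangle=-\frac12\|\Psi\|^2$. Then $\Phi$ solves \eqref{KSE}, and it is determined up to an additive constant. By \eqref{eqpar},
\[
\frac d{dt}\langle\phi-\Phi\rangle=\tfrac12\big(\|\Psi\|^2-\|\psi\|^2\big)-\|F\|_{L^1}.
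\]
The integral over $[t,\infty)$ of the absolute value of the right side is $O(e^{-\alpha t})$. We choose the additive constant so that $\langle\phi-\Phi\rangle=O(e^{-\alpha t})$. Poincar\'e's inequality and (i) then give $\|\phi(t)-\Phi(t)\|=O(e^{-\alpha t})$.
\end{proof}

\section{Flows with curved streamlines}\label{sec:curved}

In this section $X=L^2$, the flow $u$ is as in Theorem \ref{thm:curved}, and constants may depend on $u$ and $\theta$. The Laplacian no longer preserves the functions of $\theta$, so the remaining part of the solution need not tend to zero in time. We replace the bootstrap by a compactness argument as $A\to\infty$.

Let $\Pi$ be the orthogonal projection in $L^2$ onto functions of $\theta$. It averages over the level sets of $\theta$ with weight $|\nabla\theta|^{-1}$. Since $\theta$ is a smooth submersion, $\Pi$ preserves smoothness and is bounded on $H^2$, and hence on $H^{-2}$. Also, $\Pi(u\cdot\nabla h)=0$ for all $h$.

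Introduce a new periodic coordinate $z=z(\theta)$ by $dz/d\theta=(\Pi|\nabla\theta|^2)^{-1/2}$. Then $\Pi|\nabla z|^2=1$. For a function $\Phi(t,z)$, the projection of \eqref{AKSE} is
\begin{equation}\label{avg}
\partial_t\Phi+\sum_{j=0}^3\beta_j(z)\,\partial_z^{j+1}\Phi+\tfrac12(\partial_z\Phi)^2=0 .
\end{equation}
The coefficients are smooth, and $\beta_3=\Pi|\nabla z|^4\ge1$ by Jensen's inequality. Thus $\partial_z\Phi$ solves an equation of the form \eqref{burg} with $F=0$.

\begin{lem}\label{lem:comp}
Let $A_n\to\infty$, and let $\phi_n$ solve \eqref{AKSE} on $[0,T]$ with amplitude $A_n$. If $Y_T(\phi_n)$ is bounded, then a subsequence converges in $L^2(0,T;H^1)$ to a solution $\Phi\in L^\infty_tL^2\cap L^2_tH^2$ of \eqref{avg}.
\end{lem}

\begin{proof}
We claim that for every $\varepsilon>0$ and all sufficiently large $A$,
\begin{equation}\label{res}
\|h-\Pi h\|\le\varepsilon\big(\|h\|_{H^2}+\|(i\tau+Au\cdot\nabla)h\|_{H^{-2}}\big)
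\end{equation}
for all $h\in H^2$ and $\tau\in\R$. Otherwise there are $A_j\to\infty$, $\tau_j$ and $h_j$ for which $\|h_j-\Pi h_j\|=1$ and both norms on the right are bounded. A subsequence converges in $H^1$ to some $h\in H^2$ with $h\ne\Pi h$. The ratios $\tau_j/A_j$ are then bounded. Dividing by $A_j$ and passing to the limit, we see that $h$ is an eigenfunction of $u\cdot\nabla$. This contradicts the hypothesis.

Since $L^1\subset H^{-2}$ for $d\le3$, the functions $g_n=(\partial_t+A_nu\cdot\nabla)\phi_n$ are bounded in $L^2_tH^{-2}$. Let $\chi\in C_c^\infty(0,T)$, and apply \eqref{res} to the Fourier transform in time of $\chi\phi_n$. Plancherel's theorem gives $\chi(\phi_n-\Pi\phi_n)\to0$ in $L^2_tL^2$. The bound in $L^\infty_tL^2$ allows us to remove $\chi$.

Next, $\Pi\phi_n$ is bounded in $L^2_tH^2$, and $\partial_t\Pi\phi_n=\Pi g_n$ is bounded in $L^2_tH^{-2}$. By the Aubin--Lions lemma, a subsequence of $\phi_n$ converges in $L^2_tL^2$ to a function $\Phi(t,z)$. By interpolation it converges in $L^2_tH^1$. Testing \eqref{AKSE} against smooth functions of $t$ and $z$ and passing to the limit, we obtain \eqref{avg}.
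\end{proof}

\begin{lem}\label{lem:avgbound}
There is $R_0$, and for each $R\ge1$ there is $K_0\ge R$, with the following property. In Lemma \ref{lem:comp}, suppose that $T\ge T_R/2$ and that the data $\phi_n(0)$ have mean zero and norm at most $R$. Then
\[
\|\mr\Phi(t)\|\le R_0+K_0e^{-t/2}\qquad\text{for a.e. }t\in[0,T].
\]
\end{lem}

\begin{proof}
On $[0,T_R/2]$, the limit $\Phi$ inherits the bounds of Lemma \ref{lem:local}. Hence $\|\Phi(t_1)\|_{H^2}\le C_R$ for some $t_1<T_R/2$. As in the proof of Lemma \ref{lem:psi}, $\partial_z\Phi\in C_tL^2\cap L^2_tH^2$ on $[t_1,T]$. Lemma \ref{lem:good} with $F=0$ gives $J(t)\le C+C_Re^{-t}$ there. We conclude by Poincar\'e's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
Given $R\ge1$, set $K=R_0+K_0+1$ and $K_1(R)=2C_0K$. Choose $T\ge1$ with $K_0e^{-T/2}\le1$. We claim that for all large $A$, every solution with $\|\mr\phi_0\|\le R$ exists on $[0,T+1]$, satisfies $\|\mr\phi\|\le K_1(R)$ there, and satisfies $\|\mr\phi(t)\|\le R_0+2$ at some time $t\in[T,T+1]$.

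Suppose that the claim fails for solutions $\phi_n$ with amplitudes $A_n\to\infty$. We may assume that their data have mean zero. Let $t_n\le T+1$ be the largest time up to which $\|\mr\phi_n\|\le K_1(R)$. By Lemma \ref{lem:local}, $t_n\ge T_R\ge T_K$. Passing to a subsequence, we may assume that $t_n\to t_*$. Set $T'=t_*-T_K/4$.

Repeated use of Lemma \ref{lem:local} shows that $Y_{T'}(\phi_n)$ is bounded for large $n$. By Lemmas \ref{lem:comp} and \ref{lem:avgbound}, along a further subsequence,
\begin{equation}\label{lim}
\lim_{n\to\infty}\|\mr\phi_n(t)\|\le R_0+K_0e^{-t/2}\qquad\text{for a.e. }t\in[0,T'].
\end{equation}
Pick such a time $t$ in $(t_*-T_K/2,T')$. For large $n$ we have $\|\mr\phi_n(t)\|\le K$. By Lemma \ref{lem:local}, $\|\mr\phi_n\|\le C_0K<K_1(R)$ on $[t,t+T_K]$, an interval that contains $t_n$ in its interior. This forces $t_n=T+1$ for large $n$, and so $T'\ge T+\frac34$. Using \eqref{lim} at a time in $[T,T']$, we see that $\phi_n$ satisfies the claim for large $n$. This is a contradiction.

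We apply the claim once with radius $R$ and then repeatedly with radius $R_0+2$. Each step advances time by at least one. For $A$ above both thresholds, the solution is therefore global, and after the first step it satisfies $\|\mr\phi\|\le K_1(R_0+2)=:R_*$.
\end{proof}

\end{document}
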